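\documentclass{article}
\usepackage{amsmath,amssymb}

\def\M{{\bf M}}
\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\Sp{{\bf Sp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\def\e{\varepsilon}
\def\n{\noindent}
\def\kbar{\overline{k}}
\def\Abar{\overline{A}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nobreak\medskip}
\newcommand{\subs}[2]{\medskip\n #1. {\bf #2.}\par\nobreak\smallskip}
\newcommand{\stat}[2]{\medskip\n{\bf #1} - {\it #2}\par\medskip}
\newcommand{\pf}{\n{\it Proof.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Self-dual normal bases and Sylow subgroups in characteristic 2}

\sect{Introduction}

This paper gives a short proof of the following theorem of Serre.

\stat{Theorem A {\rm ([Se 14, th.~B])}}{A finite Galois extension $L/k$ in
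characteristic $2$ has a self-dual normal basis if and only if its Galois group
$G$ is generated by elements of order $2$ and elements of odd order.}

Here a self-dual normal basis is a basis $(gx)_{g\in G}$ of $L$ which is
orthonormal for the trace form $q_L(x,y)=\Tr_{L/k}(xy)$. Groups of odd order had
been treated by Bayer-Fluckiger [Ba 89], and abelian groups by Bayer-Fluckiger
and Lenstra [BL 90].

Theorem A is a special case of Serre's classification of the trace forms of
Galois algebras, and it is this classification that we prove. For a finite group
$G$, let $G_0$ be the subgroup generated by the squares and the elements of
order~2.

\stat{Theorem B {\rm ([Se 14, th.~6.1.5])}}{Let $k$ be any field of
characteristic $2$. For two $G$-Galois algebras $L$ and $L'$ over $k$, the
following are equivalent:

{\rm (i)} There is a $G$-equivariant isometry from $(L,q_L)$ onto $(L',q_{L'})$.

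{\rm (ii)} $L^{G_0}$ and $L'^{\,G_0}$ are isomorphic as $G/G_0$-Galois algebras.}

The hard implication is (ii) $\Rightarrow$ (i). Serre's proof, the only one I
know of, applies to the group algebra $k[G]$ the following result.

\stat{Theorem C {\rm ([Se 14, th.~C])}}{Let $A$ be a finite-dimensional algebra
with $k$-linear involution over a perfect field $k$ of characteristic $2$. The
identity component $U_A^0$ of its reduced unitary group satisfies
$H^1(k,U_A^0)=0$.}

The obstacle there is that unitary elements need not lift modulo the radical of
$A$. The image of $U_A^0$ in the semisimple quotient is determined in [Se 14] by
means of weights and root systems, and its cohomology is then computed type by
type. This takes up \S\S1--4 of that paper.

\smallskip

We avoid the obstacle by changing the algebra. Let $S$ be a Sylow 2-subgroup of
$G$, of index $n=2m+1$. There are two steps.

\smallskip

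(a) {\it It is enough to find an $S$-equivariant isometry.} Indeed, restricting
$q_L$ to $S$ and inducing back to $G$ only adds a hyperbolic form (\S2), and
hyperbolic forms can be cancelled, even in characteristic 2 (\S1).

\smallskip

(b) {\it For $S$ there is no lifting problem.} The relevant algebra is now
$\M_n(k[S])$, which contains its semisimple quotient $\M_n(k)$ as a subalgebra
with involution. Its unitary group is therefore the semidirect product of a
unipotent group and $\Sp_{2m}$, and the isometry follows (\S3).

\smallskip

Theorems A and B are deduced in \S4. The proof uses neither Theorem C nor the
structure theory of reductive groups. Two complements, not needed for it, are in
\S5: descent of $G$-forms in extensions of odd degree, which is left open in
[Se 14], and a short proof of Theorem C itself.

\smallskip

Step (a) adapts methods familiar in characteristic $\neq2$: transfer followed by
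cancellation [BL 90], and restriction to and induction from $S$ ([BS 94],
[BPS 13]). From [Se 14] I keep the idea of placing $G_0$ in the identity
component of a unitary group, together with four short arguments: the curves of
3.2, the use of Frobenius in 3.3, the computation of 4.2 and the last paragraph
of 4.3. They are all proved here.

\bigskip

\n{\it Notation.}

\smallskip

Throughout, $k$ is a field of characteristic 2, $\kbar$ is an algebraic closure,
and $k_s$ and $k_i$ are the separable and perfect closures of $k$ in $\kbar$. We
put $\Gamma=\Gal(k_s/k)=\Gal(\kbar/k_i)$. The letters $G,G_0,S,n,m$ keep the
above meaning; note that $G/G_0$ is an elementary abelian 2-group. Modules have
finite dimension. Varieties are reduced, and are identified with their sets of
$\kbar$-points; $U^0$ is the identity component of an algebraic group $U$.

Apart from Galois descent, \S\S1--4 use two standard facts of Galois cohomology.

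\smallskip

(0.1) {\it Over a perfect field, a torsor under a connected unipotent group has a
rational point} ([Se 64, III, prop.~6]; this is the additive form of Hilbert's
Theorem 90, applied repeatedly).

\smallskip

(0.2) {\it The group $\Sp_{2m}$ is connected, and its $H^1$ is trivial over every
field} (the latter is the existence of symplectic bases, cf. [KMRT 98, (29.25)]).

\sect{\S1 - Cancellation of hyperbolic forms}

\subs{1.1}{Opposite submodules}

A {\it $G$-form} is a $k[G]$-module with a nondegenerate $G$-invariant symmetric
bilinear form. We write $\simeq_G$ for isomorphism of $G$-forms and $\perp$ for
orthogonal sum. If $M$ is a $k[G]$-module, with dual $M^\vee$, the {\it
hyperbolic} form $H(M)$ is $M\oplus M^\vee$, the two summands being totally
isotropic and paired by evaluation.

Let $W$ be a $G$-form. For a totally isotropic submodule $X$, let $W_X$ be the
$G$-form $X^\perp/X$. Call two totally isotropic submodules $X,Y$ {\it opposite}
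if the form gives a perfect pairing between them. In that case $X\oplus Y$ is
nondegenerate and $X^\perp=X\oplus(X\oplus Y)^\perp$, so that
\begin{equation}
W_X\ \simeq_G\ (X\oplus Y)^\perp\ \simeq_G\ W_Y. \tag{1.1.1}
\end{equation}

\subs{1.2}{The cancellation theorem}

\stat{Proposition 1.2.1}{Let $V,V'$ be $G$-forms and $M$ a $k[G]$-module. If
$V\perp H(M)\simeq_G V'\perp H(M)$, then $V\simeq_G V'$.}

\pf Since $H(M_1\oplus M_2)=H(M_1)\perp H(M_2)$, we may assume that $M$ is
indecomposable. Then $\End_G(M)$ is a local ring, by Fitting's lemma: the sum of
a unit and a non-unit is a unit.

Identify both sides with one $G$-form $W$, identify $W$ with $W^\vee$, and write
$x^*$ for the transpose of a map $x$. The two copies of $H(M)$ are given by
$G$-maps $e,e':M\to W$ and $f,f':M^\vee\to W$ such that
$$e^*e=e'^*e'=0,\qquad f^*f=f'^*f'=0,\qquad f^*e=f'^*e'=1_M .$$
Let $E,E',F,F'$ be their images. By (1.1.1), the forms $W_E,W_F$ are isomorphic
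to $V$, and $W_{E'},W_{F'}$ are isomorphic to $V'$. If one of the maps
$$f^*e',\qquad f'^*e,\qquad e^*e'$$
is bijective, then one of $E,F$ is opposite to one of $E',F'$, and (1.1.1) gives
$V\simeq_G V'$.

Suppose that none is bijective. Then $\alpha=f^*(e+e')$ and $\alpha'=f'^*(e+e')$
are units of $\End_G(M)$, and $\beta=(\alpha^*)^{-1}e^*e':M\to M^\vee$ is not
injective. The map $z=e+e'+f\beta$ from $M$ to $W$ satisfies
$$z^*z=e^*e'+e'^*e+\alpha^*\beta+\beta^*\alpha=0,\qquad f^*z=\alpha,\qquad
f'^*z=\alpha'+f'^*f\beta .$$
The last map is a unit, because $f'^*f\beta$ is not injective. Thus $z(M)$ is
totally isotropic and opposite to both $F$ and $F'$. By (1.1.1) again,
$V\simeq_G V'$.

\medskip

\n{\it Remark.} The cancellation theorems of [QSS 79, \S3.4] and [Fi 15] are
stated for quadratic spaces. Over $k[G]$ these give alternating bilinear forms,
whereas a trace form is never alternating. This is why we gave a direct proof.

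\sect{\S2 - Reduction to a Sylow 2-subgroup}

\subs{2.1}{Galois algebras}

We recall their description by descent, cf. [BS 94, \S1.3]. Give the space
$k_s[G]$ of sums $x=\sum x_g\,g$ the {\it coordinatewise} product. The group
$\Gamma$ acts on the coordinates, and $G$ acts by left translations
$x\mapsto gx$ and by right translations $x\mapsto x\cdot g$. Up to isomorphism,
the $G$-Galois algebras over $k$ are the algebras
\begin{equation}
L=\{x\in k_s[G]\ :\ \gamma(x)=x\cdot\varphi(\gamma)\ \text{ for all }
\gamma\in\Gamma\}, \tag{2.1.1}
\end{equation}
with $G$ acting on the left, where $\varphi:\Gamma\to G$ is a continuous
homomorphism, determined up to conjugation. We have $k_s\otimes L=k_s[G]$, hence
$q_L(x,y)=\sum x_gy_g$. The $k[G]$-module $L$ is free of rank 1, and $L$ is a
field if and only if $\varphi$ is surjective.

From now on $L,L'$ are the algebras given by two homomorphisms
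$\varphi,\varphi'$. Since $L^{G_0}$ is given by $\varphi$ mod $G_0$, and $G/G_0$
is abelian, condition (ii) of Theorem B means:
\begin{equation}
\varphi(\gamma)\varphi'(\gamma)^{-1}\in G_0\quad\text{for all }\gamma\in\Gamma.
\tag{2.1.2}
\end{equation}

\subs{2.2}{Trace forms of odd rank}

\stat{Lemma 2.2.1}{Let $V$ be a $G$-form, and let $K$ be an \'etale $k$-algebra
of degree $2r+1$, with its trace form and the trivial action of $G$. Then
$V\otimes K\simeq_G V\perp H(V^r)$.}

\pf We have $q_K(1,1)=1$, so $K=k\perp K_0$, where $K_0$ is the kernel of the
trace. Since $\Tr(x^2)=\Tr(x)^2$, the form on $K_0$ is alternating. It is thus a
sum of $r$ hyperbolic planes, and the tensor product of $V$ with such a plane is
$H(V)$.

\subs{2.3}{Restriction and induction}

\stat{Proposition 2.3.1}{If $q_L\simeq_S q_{L'}$, then $q_L\simeq_G q_{L'}$.}

\pf Write $G=Sg_1\sqcup\dots\sqcup Sg_n$. Let $\Ind L$ be the algebra of maps
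$\psi:G\to L$ such that $\psi(sg)=s\psi(g)$ for $s\in S$, with $G$ acting by
$(h\psi)(g)=\psi(gh)$. Evaluation at the $g_i$ identifies this algebra with
$L^n$, so its trace form is $\sum_i q_L(\psi_1(g_i),\psi_2(g_i))$. An
$S$-isometry $\theta:L\to L'$ therefore gives a $G$-isometry
$\psi\mapsto\theta\circ\psi$ from $\Ind L$ onto $\Ind L'$.

The algebra $K=L^S$ is \'etale of degree $n$. Consider the $G$-equivariant
homomorphism of algebras
$$L\otimes K\longrightarrow\Ind L,\qquad
x\otimes y\longmapsto\big(g\mapsto (gx)\,y\big).$$
It is injective, being a restriction of the usual isomorphism
$L\otimes L\simeq\prod_{g\in G}L$, and both sides have dimension $n|G|$. Hence it
is an isomorphism, and it preserves trace forms. Lemma 2.2.1 now gives
$$\Ind L\ \simeq_G\ L\perp H(k[G]^m).$$
The same holds for $L'$, and we conclude by Proposition 1.2.1.

\sect{\S3 - The unitary group of $\M_n(k[S])$}

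\subs{3.1}{Structure of the group}

The elements $g_1,\dots,g_n$ form a basis of $\kbar[G]$ as a left
$\kbar[S]$-module. Its $S$-endomorphisms are thus the maps $x\mapsto x\cdot u$,
where $x$ is viewed as a row vector and $u$ belongs to
$\Lambda=\M_n(\kbar[S])$. The adjoint of $u=(u_{ij})$ for the form $\sum x_gy_g$
is $u^*=(u_{ji}^*)$, where $s^*=s^{-1}$ for $s\in S$. Put
$$U=\{u\in\Lambda\ :\ uu^*=1\}.$$
This is an algebraic group defined over $\F_2$. Right translation identifies $G$
with a subgroup of $U(\F_2)$.

The augmentation of $\kbar[S]$ gives a retraction $\pi:\Lambda\to\M_n(\kbar)$ of
algebras with involution, hence a retraction of $U$ onto $O=U\cap\M_n(\kbar)$.
Let $N$ be the kernel of $\pi:U\to O$.

\stat{Lemma 3.1.1}{{\rm (a)} The group $N$ is unipotent, and $N\cap U^0=N^0$.

{\rm (b)} The group $O$ is isomorphic to $\Sp_{2m}$ over $\F_2$. In particular
$O\subset U^0$.}

\pf (a) As $S$ is a 2-group, the augmentation ideal of $\kbar[S]$ is nilpotent,
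so $N$ is unipotent. The morphism of varieties $U\to N$,
$u\mapsto u\,\pi(u)^{-1}$, is the identity on $N$ and maps $U^0$ into $N^0$.
Hence $N\cap U^0\subset N^0$, and the other inclusion is clear.

(b) The group $O$ is the isometry group of $\langle x,y\rangle=\sum x_iy_i$ on
$\kbar^{\,n}$. Let ${\bf 1}=(1,\dots,1)$. This is the only vector such that
$\langle x,x\rangle=\langle x,{\bf 1}\rangle^2$ for all $x$, so it is fixed by
$O$. As $n$ is odd, $\langle{\bf 1},{\bf 1}\rangle=1$. Thus $O$ is the isometry
group of the hyperplane ${\bf 1}^\perp$, on which the form is nondegenerate and
alternating.

\subs{3.2}{The subgroup $G_0$}

\stat{Lemma 3.2.1}{We have $G_0\subset U^0$.}

\n{\it Proof} (as in [Se 14, prop.~3.3.1]). For $g\in G$ and $t\in\kbar$, put
$x_t=1+t(1+g)\in\Lambda$. If $g^2=1$, then $x_tx_t^*=x_t^2=1$, so $t\mapsto x_t$
is a line in $U$ through $1$ and $g$. For any $g$, the elements $x_t$ and $x_t^*$
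commute, so $x_t(x_t^*)^{-1}\in U$ whenever $x_t$ is invertible. This maps an
open subset of the line into $U$, with values $1$ at $t=0$ and $g^2$ at $t=1$.
Hence $U^0$ contains the generators of $G_0$.

\subs{3.3}{Construction of an $S$-isometry}

\stat{Proposition 3.3.1}{If $(2.1.2)$ holds, then $q_L\simeq_S q_{L'}$.}

\pf Define a new action of $\Gamma$ on the variety $U$ by
$$\gamma\star u=\varphi(\gamma)\,\gamma(u)\,\varphi'(\gamma)^{-1}.$$
We first find a fixed point. By (2.1.2) and Lemma 3.2.1, the action preserves the
normal subgroup $U^0$. By Lemma 3.1.1 (b) and (0.2), applied over $k_i$, there
are $a,b\in O$ such that
$$\pi(\varphi(\gamma))=a\,\gamma(a)^{-1},\qquad
\pi(\varphi'(\gamma))=b\,\gamma(b)^{-1}\qquad(\gamma\in\Gamma).$$
Put $v=ab^{-1}$. Then $\pi(u)=v$ implies $\pi(\gamma\star u)=v$. Hence the action
preserves
$$X=U^0\cap\pi^{-1}(v).$$
Since $v\in O\subset U^0$, we have $X=(N\cap U^0)v=N^0v$. Moreover
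$$\gamma\star(\nu u)=\big(\varphi(\gamma)\gamma(\nu)\varphi(\gamma)^{-1}\big)\,
(\gamma\star u)\qquad(\nu\in N^0,\ u\in X).$$
So $X$ is a torsor under the $k_i$-group obtained by twisting $N^0$ by $\varphi$.
That group is connected and unipotent. By (0.1), there is $u\in X$ such that
\begin{equation}
\varphi(\gamma)\,\gamma(u)=u\,\varphi'(\gamma)\quad\text{for all }
\gamma\in\Gamma. \tag{3.3.2}
\end{equation}

Squaring the scalars in $\Lambda=\kbar\otimes_{\F_2}\M_n(\F_2[S])$ is a ring
automorphism which fixes $G$ and commutes with $*$ and with $\Gamma$. Applying it
enough times, we obtain an element $u\in U$ which satisfies (3.3.2) and has its
coordinates in $k_s$ (compare [Se 14, \S6.2]). For $x\in L$ we then have
$x\cdot u\in k_s[G]$, and
$$\gamma(x\cdot u)=x\cdot\varphi(\gamma)\gamma(u)=(x\cdot u)\cdot\varphi'(\gamma).$$
Thus $x\mapsto x\cdot u$ maps $L$ into $L'$. This map is $k$-linear, commutes
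with $S$ and preserves the form $\sum x_gy_g$. As $\dim L=\dim L'$, it is the
required isometry.

\sect{\S4 - Proofs of Theorems A and B}

\subs{4.1}{Theorem B: (ii) implies (i)}

Condition (ii) is (2.1.2). It gives $q_L\simeq_S q_{L'}$ by Proposition 3.3.1,
hence $q_L\simeq_G q_{L'}$ by Proposition 2.3.1.

\subs{4.2}{Theorem B: (i) implies (ii)}

We use the computation of [Se 14, lemme 7.8.27]. Let $\e:G\to\Z/2\Z$ be a nonzero
homomorphism vanishing on $G_0$. It suffices to show that
$\e\circ\varphi=\e\circ\varphi'$. No element of $\e^{-1}(1)$ is its own inverse,
so we can write $\e^{-1}(1)=\Sigma\sqcup\Sigma^{-1}$.

Choose $x\in L$ with $q_L(x,x)=1$, that is, with $\Tr(x)=1$. Put
$$y=\sum_{\e(a)=0}ax,\qquad c=\sum_{\sigma\in\Sigma}q_L(x,\sigma x)\in k .$$
Then $\sum_{\e(b)=1}bx=y+1$, so $gy=y+\e(g)$ for all $g\in G$. Each unordered
pair $\{a,b\}$ with $\e(a)\neq\e(b)$ can be written in exactly one way as
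$\{g,g\sigma\}$ with $g\in G$ and $\sigma\in\Sigma$. Therefore
$$y(y+1)=\sum_{\sigma\in\Sigma}\ \sum_{g\in G}(gx)(g\sigma x)=c .$$
Let $y_1\in k_s$ be the coordinate of $y$ at $1\in G$. We get $y_1^2+y_1=c$ and,
by (2.1.1),
$$\gamma(y_1)=y_{\varphi(\gamma)^{-1}}=(\varphi(\gamma)y)_1
=y_1+\e(\varphi(\gamma)).$$
So $\e\circ\varphi$ is the character by which $\Gamma$ permutes the roots of
$Y^2+Y+c$. If $\theta:L\to L'$ is a $G$-isometry, the element $\theta(x)$ of $L'$
gives the same $c$. Hence $\e\circ\varphi=\e\circ\varphi'$, and Theorem B is
proved.

\subs{4.3}{Theorem A}

Take $\varphi'=1$, so that $L'=k[G]$, with orthonormal basis $G$. Then $L$ has a
self-dual normal basis if and only if $q_L\simeq_G q_{L'}$. By Theorem B, this
holds if and only if $\varphi(\Gamma)\subset G_0$. When $L$ is a field, the
condition reads $G=G_0$.

Let $G_1$ be the normal subgroup generated by the elements of order 2 and those
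of odd order. The latter are squares, so $G_1\subset G_0$. If $G_1\neq G$, then
$G/G_1$ is a nontrivial 2-group, so $G_1$ lies in a subgroup of index 2 of $G$.
That subgroup contains all squares, hence contains $G_0$. Thus $G=G_0$ if and
only if $G=G_1$ (cf. [Se 14, prop.~5.3.2]), and Theorem A is proved.

\sect{\S5 - Complements}

\subs{5.1}{Extensions of odd degree}

The next statement is [BL 90, th.~4.1] in characteristic $\neq 2$. In
characteristic 2 it is proved for trace forms in [Se 14, cor.~6.1.12], and the
remark following that corollary leaves the case of other forms open.

\stat{Proposition 5.1.1}{Two $G$-forms $V,V'$ which become isomorphic over an
extension $K/k$ of odd degree $2r+1$ are isomorphic over $k$.}

\pf The extension is separable. Composing the forms with $\Tr_{K/k}$, we get
$V\otimes K\simeq_G V'\otimes K$ over $k$. By Krull--Schmidt, $V$ and $V'$ are
isomorphic as $k[G]$-modules. Now apply Lemma 2.2.1 and Proposition 1.2.1.

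\subs{5.2}{Proof of Theorem C}

Here $k$ is perfect. We use three general facts about a connected linear
algebraic group over $k$.

\smallskip

(5.2.1) If $k$ is finite, its $H^1$ is trivial ([La 56]).

(5.2.2) If $k$ is infinite, its $k$-points are dense ([Bo 91, 18.3]).

(5.2.3) It has a dense open subset each element of which lies in a unique Cartan
subgroup. A Cartan subgroup is the direct product of a torus and a connected
unipotent group ([Bo 91, 12.1 and 12.3]).

\smallskip

By (5.2.1) we may assume $k$ infinite. Put $\Abar=\kbar\otimes A$. The
Noether--Deuring theorem gives $H^1(\Gamma,\Abar^\times)=0$, so a cocycle with
values in $U_A^0$ has the form $y^{-1}\gamma(y)$ with $y\in\Abar^\times$. The
corresponding torsor is the $\Gamma$-stable variety $P=yU_A^0$. The element
$h=yy^*$ is in $A^\times$, and $P$ is the connected component of $y$ in
$yU_A=\{x\in\Abar : xx^*=h\}$.

We must show that $P(k)\neq\varnothing$. There is a point over some finite Galois
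extension. By Sylow's theorem, this extension is a tower of quadratic extensions
over an extension of odd degree. It is therefore enough to apply the following
lemma at each stage.

\stat{Lemma 5.2.4}{Let $K/k$ be an extension of degree $2$ or of odd degree. If
$P(K)\neq\varnothing$, then $P(k)\neq\varnothing$.}

Let $Q\subset\Abar\otimes_kK$ be the Weil restriction of $P$ from $K$ to $k$.
Over $\kbar$ it is a product of $[K:k]$ copies of $P$, and $Q(k)=P(K)$. As it has
a $k$-point, it is $k$-isomorphic to the Weil restriction of $U_A^0$. By (5.2.2),
$Q(k)$ is dense in $Q$.

\medskip

\n{\it Proof in degree $2$} (a variant of [Se 14, prop.~4.4.1]). Let
$x\mapsto\bar x$ be the conjugation of $K/k$. The map $(x_1,x_2)\mapsto
x_1^{-1}x_2$ from $Q=P\times P$ to $U_A^0$ is surjective. By density we can choose
$x\in P(K)$ such that $g=x^{-1}\bar x$ lies in a unique Cartan subgroup
$C=T\times C_u$. Since $\bar g=g^{-1}$, the groups $C$, $T$ and $C_u$ are stable
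under $\Gamma$. Squaring is bijective on $T$, so $g=t^2g_u$ for unique $t\in T$
and $g_u\in C_u$. By uniqueness, $t\in T(K)$ and $\bar t=t^{-1}$. Hence
$\overline{xt}=xgt^{-1}=xtg_u$. The coset $xtC_u\subset P$ is thus stable under
$\Gamma$, and it has a $k$-point by (0.1).

\medskip

\n{\it Proof in degree $2r+1$.} As in Lemma 2.2.1, choose a basis of $K$ in which
the trace form has matrix
$$D=\begin{pmatrix}1&0\\0&J\end{pmatrix},\qquad
J=\begin{pmatrix}0&I_r\\I_r&0\end{pmatrix}.$$
The regular representation of $K$ extends to a homomorphism
$\rho:\Abar\otimes_kK\to\M_{2r+1}(\Abar)$. Multiplication by an element of $K$ is
self-adjoint, so $D\rho(x)^*=\rho(x^*)D$, where $*$ on matrices is the conjugate
transpose. Consequently
\begin{equation}
\rho(x)\,D\,\rho(x)^*=hD\qquad\text{for }x\in Q. \tag{5.2.5}
\end{equation}

Choose $\lambda\in k^\times$ such that $\lambda h-y$ and $\lambda^{-1}-y$ are
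invertible, and put $w={\rm diag}(\lambda hI_r,\lambda^{-1}I_r)$. Then
$wJw^*=hJ$. Write
$\rho(x)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in blocks of
sizes $1$ and $2r$. On the open subset $\Omega$ of $Q$ where $w-d$ is invertible,
define
$$p=b(w-d)^{-1},\qquad \Phi(x)=a+pc .$$
(In operator theory this is the transfer function of a unitary colligation.) We
have $(1,p)\rho(x)=(\Phi(x),pw)$. Multiplying (5.2.5) on the left by the row
$(1,p)$ and on the right by $(1,p)^*$ gives
$$\Phi(x)\Phi(x)^*+p\,wJw^*p^*=h+p\,hJ\,p^*,$$
that is, $\Phi(x)\Phi(x)^*=h$. So $\Phi$ is a $k$-morphism from $\Omega$ to
$yU_A$. At the point $x=y\otimes1$ of $Q$ we have $\rho(x)=yI_{2r+1}$. This point
lies in $\Omega$ by the choice of $\lambda$, and its image is $y$. As $\Omega$ is
irreducible, $\Phi(\Omega)\subset P$. Finally $\Omega$ has a $k$-point by
density, and so $P$ has one.

\sect{References}

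{\small
\parindent=0pt \parskip=2pt

[Ba 89] E. Bayer-Fluckiger, {\it Self-dual normal bases}, Indag. Math. {\bf 51}
(1989), 379--383.

[BL 90] E. Bayer-Fluckiger \& H.W. Lenstra, Jr, {\it Forms in odd degree
extensions and self-dual normal bases}, Amer. J. Math. {\bf 112} (1990),
359--373.

[Bo 91] A. Borel, {\it Linear Algebraic Groups}, second edition,
Springer-Verlag, 1991.

[BPS 13] E. Bayer-Fluckiger, R. Parimala \& J-P. Serre, {\it Hasse principle for
$G$-trace forms}, Izvestiya Math. {\bf 77} (2013); arXiv:1210.5765.

[BS 94] E. Bayer-Fluckiger \& J-P. Serre, {\it Torsions quadratiques et bases
normales autoduales}, Amer. J. Math. {\bf 116} (1994), 1--64.

[Fi 15] U.A. First, {\it Witt's extension theorem for quadratic spaces over
semiperfect rings}, J. Pure Appl. Algebra {\bf 219} (2015); arXiv:1408.0522.

[KMRT 98] M. Knus, A. Merkurjev, M. Rost \& J-P. Tignol, {\it The Book of
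Involutions}, AMS Colloquium Publications {\bf 44}, 1998.

[La 56] S. Lang, {\it Algebraic groups over finite fields}, Amer. J. Math.
{\bf 78} (1956), 555--563.

[QSS 79] H-G. Quebbemann, W. Scharlau \& M. Schulte, {\it Quadratic and hermitian
forms in additive and abelian categories}, J. Algebra {\bf 59} (1979), 264--289.

[Se 64] J-P. Serre, {\it Cohomologie Galoisienne}, Lecture Notes in Math. {\bf 5}
(1964); fifth edition, Springer-Verlag, 1994.

[Se 14] J-P. Serre, {\it Bases normales autoduales et groupes unitaires en
caract\'eristique $2$}, Transformation Groups {\bf 19} (2014); arXiv:1401.4954.

}

\end{document}
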